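\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dx}{\partial}
\newcommand{\Wx}{\A[x,\Dx]}
\newcommand{\M}{\mathsf{M}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\bigOsoft}{\tilde{\mathcal{O}}}
\DeclareMathOperator{\adj}{adj}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title[Multiplication of differential operators over arbitrary rings]
{Quasi-optimal multiplication of \\ differential operators over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that linear differential operators of degree less than~$d$ and order
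less than~$r$ over any commutative ring can be multiplied in
$\bigOsoft(m^{\omega-2}dr)$ ring operations, without divisions. Here $m$ is the
least of $d$, $r$ and the first integer whose factorial vanishes in the ring.
This removes the characteristic zero hypothesis from a theorem of Benoit,
Bostan and van der Hoeven, and lowers their bound in small characteristic.
Over every field, we prove a lower bound with the same exponents.
\end{abstract}

\maketitle

\section{Introduction}

Fast multiplication of \emph{polynomials\/} and of \emph{matrices\/} requires
nothing of the coefficients: the algorithms of Cantor and
Kaltofen~\cite{CaKa91} and of Strassen~\cite{Strassen69} work over every ring.
For \emph{linear differential operators\/} the situation is different. Their
product is the basic operation to which division, greatest common right
divisors and least common left multiples are reduced~\cite{vdHoeven16}, but the
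fastest algorithms for it divide by factorials. They do not apply modulo a
small prime or a power of one, although such reductions arise naturally, for
example in the study of $p$-curvatures~\cite{BoCaSc14}. In this paper we remove
this restriction, and we determine how the cost of the product depends on the
characteristic.

Let $\A$ be a commutative ring with $1\neq0$. We count additions, subtractions
and multiplications in~$\A$. Polynomials of degree less than~$n$ can be
multiplied in $\M(n)=\bigO(n\log n\log\log n)$ operations~\cite{CaKa91}. We fix
a \emph{feasible exponent\/} $2<\omega\leqslant3$ over~$\A$, so that
$n\times n$ matrices can be multiplied in $\bigO(n^\omega)$ operations. The
value $\log_27$ is feasible over every ring. By a recent result of
OpenAI~\cite{OpenAI26a}, extended to all characteristics in~\cite{AmBeZu26},
any $\omega>9/4$ is feasible over every field. The optimality of $9/4$ has been
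announced in~\cite{OpenAI26b}. None of our proofs depends on these values.

We write $\Wx$ for the $\A$-algebra generated by $x$ and $\Dx$ subject to
$\Dx x=x\Dx+1$. An operator $L=\sum L_{i,j}x^i\Dx^j$ has \emph{bidegree less
than\/} $(d,r)$ if its \emph{degree\/} in~$x$ is less than~$d$ and its
\emph{order\/} in~$\Dx$ is less than~$r$. Over a field of characteristic zero,
van der Hoeven~\cite{vdHoeven02} obtained the bound $\bigO(n^\omega)$ for the
product in bidegree less than $(n,n)$. Bostan, Chyzak and Le
Roux~\cite{BoChLe08} showed that this problem is equivalent to matrix
multiplication. Still in characteristic zero, Benoit, Bostan and van der
Hoeven~\cite[Theorem~1]{BeBoHo12} then reached
\begin{equation}\label{eq:BBH}
  \bigOsoft(\min(d,r)^{\omega-2}\,dr)
\end{equation}
in bidegree less than $(d,r)$, where $\bigOsoft$ hides factors polylogarithmic
in~$dr$. All these algorithms recover an operator from its action on
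polynomials, possibly multiplied by exponentials. In characteristic~$p$ this is
impossible for large orders, since $\Dx^p$ acts as zero on polynomials.

Less is known over other rings. Define
\[
  \kappa=\kappa(\A)=\inf\{k\geqslant1: k!=0\text{ in }\A\}
  \in\{2,3,\ldots\}\cup\{\infty\}.
\]
Thus $\kappa=\infty$ if $\A$ contains~$\Z$, $\kappa=p$ if $\A$ has prime
characteristic~$p$, and $\kappa\leqslant2e$ for $\A=\Z/2^e\Z$. A formula
attributed to Takayama, recalled as~\eqref{eq:star} below, gives the product in
$\bigOsoft(\min(d,r,\kappa)\,dr)$ operations over any ring; see
\cite[\S2]{BoChLe08}. For fixed~$p$, a softly quadratic algorithm in
characteristic~$p$ is also given in~\cite[\S5]{BoChLe08}. To our knowledge, no
division-free algorithm with exponent less than~$3$ was known in bidegree
$(n,n)$, and no bound better than $\bigOsoft(pn^2)$ had been published for
$p$ much smaller than~$n$. Our main result is the following.

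\begin{thm}\label{th:main}
Let $\A$ be any commutative ring and let $m=\min(d,r,\kappa(\A))$. The product
of two operators in $\Wx$ of bidegree less than $(d,r)$ can be computed using
\[
  \bigO\bigl(m^\omega\,\M(dr/m^2)\bigr)=\bigOsoft(m^{\omega-2}\,dr)
\]
additions, subtractions and multiplications in~$\A$.
\end{thm}

In particular, the bound~\eqref{eq:BBH} holds over every commutative ring. In
bidegree $(n,n)$ the cost is always $\bigO(n^\omega)$, with no logarithmic
factor. In characteristic $p\leqslant\min(d,r)$ it drops to
$\bigOsoft(p^{\omega-2}dr)$. Over every field it is
$\bigOsoft(m^{1/4+\varepsilon}dr)$ for each $\varepsilon>0$.

Two further results complete Theorem~\ref{th:main}. First, we sharpen the
logarithmic factors in characteristic zero. For $d\geqslant r$, the refined
bound of~\cite{BeBoHo12} is $\bigO(r^{\omega-1}d+r\,\M(d)\log d)$.
Theorem~\ref{th:general} replaces it by
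\[
  \bigO\bigl(r^{\omega-1}d+r^2\,\M(d/r)\bigr),
\]
which saves at least a factor $\log d$ in the second term, and similarly for
$r\geqslant d$. Second, Theorem~\ref{th:lower} shows that over any field~$\K$
the product requires at least $2^{-8}m^{\omega_\K-2}dr$ operations, where
$\omega_\K$ is the infimum of the feasible exponents. So both the parameter~$m$
and its exponent are the right ones.

\medskip\noindent{\bf Main ideas.}
We regard an operator as a polynomial in two commuting variables, and compute a
product from its Taylor expansions at the points of a grid. This is a
two-dimensional form of the Hermite evaluation used in~\cite{BeBoHo12}. Our
points are formal roots of unity, so that evaluation and interpolation become
matrix products. Their orders are powers of~$2$ in one run and powers of~$3$ in
another, which avoids divisions as in~\cite{CaKa91}.

The main new step deals with the factorials. Suppose that we only need the
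coefficients of $\Dx^0,\ldots,\Dx^{m-1}$ in a product $KL$. Reading them off the
action of $KL$ on polynomials requires divisions by $0!,\ldots,(m-1)!$. However,
the part of~$K$ made of the terms of order at least~$m$ acts as $m!$ times an
integral operator, so for this part the divisions cancel in advance. What
remains of~$K$ leads to a product in bidegree $(2m,2m)$, which we compute
recursively. On an $\ell\times\ell$ grid, the recursion makes about $\ell^2$
calls in size $\bigO(n/\ell)$. Since $\omega>2$, the costs decrease
geometrically once $\ell$ is a large enough constant. A second use of the grid
reduces any bidegree to the balanced case, in size $2\min(d,r,\kappa)$.

The role of $p\times p$ matrices in characteristic~$p$ is to be expected, since
the algebra of operators is then an Azumaya algebra of rank~$p^2$ over its
center~\cite{Revoy73}. This structure is exploited in~\cite{BoCaSc14}, and its
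analogue for skew polynomials twisted by an automorphism underlies the
multiplication algorithm of Caruso and Le Borgne~\cite{CaLe17}. Our lower bound
follows the strategy that Chen and Ye~\cite{ChYe24} used for those skew
polynomials: embed many independent matrix products, and apply Sch\"onhage's
inequality.

\section{Preliminaries}\label{sec:prelim}

We write $\A[x]_n$ for the polynomials of degree less than~$n$, and
$\A[x,y]_{d,r}$ and $\Wx_{d,r}$ for the polynomials and the operators of
bidegree less than $(d,r)$. Coefficients with indices out of range are zero.
For $P\in\A[x,y]$, we denote by $[P]_m\in\A[x,y]_{m,m}$ the remainder of~$P$
modulo $(x^m,y^m)$.

Our algorithms are straight-line programs with constants in~$\A$, which compute
their outputs as polynomials in indeterminate inputs. The same is assumed of
the given algorithm for matrix multiplication. Such a program remains valid
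for inputs in any commutative $\A$-algebra. We round up real arguments of~$\M$,
and make the usual assumptions that $\M(n)/n$ is nondecreasing and that
$\M(cn)=\bigO(\M(n))$ for fixed~$c$. Implied constants depend only on~$\omega$
and on the constants in the bounds for matrix and polynomial multiplication. In
particular, they do not depend on~$\kappa$. The inequality $\omega>2$ is used in
the proofs; if $2$ itself were feasible over~$\A$, it would cost an arbitrarily
small increase of the exponent.

We identify $L=\sum L_{i,j}x^i\Dx^j$ with its \emph{symbol\/}
$\sum L_{i,j}x^iy^j\in\A[x,y]$. From now on, the product of operators is
written $K\star L$, and the action of~$L$ on $F\in\A[x]$ is written
$L\cdot F$. Let $D_x^{(k)}$ be the Hasse derivative, which maps $x^i$ to
$\binom ikx^{i-k}$, and define $D_y^{(k)}$ likewise. The commutation rule
$\Dx^jx^i=\sum_kk!\binom jk\binom ikx^{i-k}\Dx^{j-k}$ gives
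\begin{equation}\label{eq:star}
  K\star L=\sum_{k\geqslant0}k!\,\bigl(D_y^{(k)}K\bigr)\bigl(D_x^{(k)}L\bigr),
\end{equation}
with commutative products on the right. Hasse derivatives commute with
translations. Hence, for $\alpha,\beta$ in any commutative $\A$-algebra,
\begin{equation}\label{eq:translate}
  (K\star L)(x+\alpha,y+\beta)=K(x+\alpha,y+\beta)\star L(x+\alpha,y+\beta).
\end{equation}

We call a pair $(K,L)$ \emph{$m$-local\/} if $K$ has order less than~$m$, or
$L$ has degree less than~$m$, or $m!=0$ in~$\A$. Each of these conditions is
preserved by translations and truncations. Every pair in $\Wx_{d,r}$ is
$m$-local for $m=\min(d,r,\kappa)$.

\begin{lem}\label{lem:local}
If $(K,L)$ is $m$-local, then
$[K\star L]_m=\bigl[\,[K]_{2m}\star[L]_{2m}\bigr]_m$.
\end{lem}

\begin{proof}
For both products, only the terms with $k<m$ contribute to~\eqref{eq:star}. For
such~$k$, the maps $D_x^{(k)}$ and $D_y^{(k)}$ send the ideal $(x^{2m},y^{2m})$
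into $(x^m,y^m)$.
\end{proof}

The next two results will be used only over fields. Part~(1) is due to Bostan
and Schost~\cite{BoSc05}. Part~(2) is a special case of Sch\"onhage's
asymptotic sum inequality~\cite{Schonhage81}; see
also~\cite[Theorem~15.11]{BuClSh97}.

\begin{thm}\label{th:known}
Let $\K$ be a field.
\begin{enumerate}
\item Given $q\in\K^\times$ of multiplicative order greater than~$n$,
evaluation and interpolation in $\K[z]_n$ at $1,q,\ldots,q^{n-1}$ take
$\bigO(\M(n))$ field operations.
\item The bilinear map consisting of $N$ independent products of $n\times n$
matrices over~$\K$ has rank at least $Nn^{\omega_\K}$.
\end{enumerate}
\end{thm}

\section{The new algorithm in the case $d=r$}\label{sec:square}

\subsection{Evaluation--interpolation at formal roots of unity}

For positive integers $s$ and~$t$, consider the ring
\[
  \B_{s,t}=\A[u,v]/(u^s-1,\,v^t-1).
\]
We represent its elements on the basis $(u^av^b)_{a<s,\,b<t}$. The substitution
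$u=z$, $v=z^{2s}$ turns a product in $\B_{s,t}$ into a product of two elements
of $\A[z]_{2st}$, followed by $\bigO(st)$ additions. There is thus a
constant~$c$, independent of $s$ and~$t$, such that
\begin{equation}\label{eq:simulate}
  \text{one operation in $\B_{s,t}$ costs at most $c\,\M(st)$ operations
  in~$\A$.}
\end{equation}
For $P\in\A[x,y]$, we set
\[
  P^\sharp=P(x+u,y+v)\in\B_{s,t}[x,y].
\]
By~\eqref{eq:translate}, we have $(K\star L)^\sharp=K^\sharp\star L^\sharp$.
One may think of $[P^\sharp]_m$ as the list of the Taylor expansions of~$P$, at
order~$m$, on a grid of $st$ points.

\begin{lem}\label{lem:eval}
Let $P\in\A[x,y]_{sm,tm}$ and $E=m(m-1)/2$. Then $\bigO(st\,m^\omega)$
operations in~$\A$ suffice
\begin{enumerate}
\item to compute $[P^\sharp]_m$ from $P$;
\item to compute $(st)^EP$ from $[P^\sharp]_m$.
\end{enumerate}
\end{lem}

\begin{proof}
Sorting the exponents modulo $s$ and~$t$, write
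\[
  P=\sum_{a<s,\,b<t}x^ay^b\,P_{a,b}(x^s,y^t),\qquad P_{a,b}\in\A[x,y]_{m,m}.
\]
Since $u^s=v^t=1$, we get
\[
  P^\sharp(ux,vy)=\sum_{a<s,\,b<t}u^av^b\,(1+x)^a(1+y)^b\,
  P_{a,b}\bigl((1+x)^s,(1+y)^t\bigr).
\]
Replacing $(x,y)$ by $(ux,vy)$ multiplies the coefficient of $x^iy^j$ by
$u^iv^j$, which only permutes its coordinates. Up to a permutation, the data of
$[P^\sharp]_m$ is therefore that of the $st$ polynomials
\[
  Q_{a,b}=\bigl[(1+x)^a(1+y)^b\,P_{a,b}\bigl((1+x)^s,(1+y)^t\bigr)\bigr]_m
  \in\A[x,y]_{m,m}.
\]
View $P_{a,b}$ and $Q_{a,b}$ as $m\times m$ matrices, with rows indexed by the
exponent of~$x$. Then
\begin{equation}\label{eq:Q}
  Q_{a,b}=\Theta_{s,a}\,P_{a,b}\,\Theta_{t,b}^{\mathsf T},
\end{equation}
where $\Theta_{s,a}$ is the matrix of the endomorphism
$F\mapsto(1+x)^aF((1+x)^s)\bmod x^m$ of $\A[x]_m$.

We have $\Theta_{s,a}=U^aV_s\Pi$, where $U$, $V_s$ and $\Pi$ are the matrices of
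\[
  F\mapsto(1+x)F\bmod x^m,\qquad
  F\mapsto F((1+x)^s-1)\bmod x^m,\qquad
  F\mapsto F(1+x).
\]
The matrices $U$ and $\Pi$ are invertible over~$\Z$. The matrix $V_s$ is lower
triangular with diagonal $1,s,\ldots,s^{m-1}$, so $\det V_s=s^E$. Hence
$\Theta'_{s,a}=\Pi^{-1}\adj(V_s)\,U^{-a}$ satisfies
$\Theta'_{s,a}\Theta_{s,a}=s^EI$, and
\begin{equation}\label{eq:Qinv}
  (st)^EP_{a,b}=\Theta'_{s,a}\,Q_{a,b}\,(\Theta'_{t,b})^{\mathsf T}.
\end{equation}

It remains to construct these matrices. The entries of $U^{\pm1}$ are $0$ or
$\pm1$, and Pascal's rule gives $\Pi^{\pm1}$ in $\bigO(m^2)$ operations. We
obtain $(1+x)^s\bmod x^m$ in $\bigO(sm)$ operations, and then the columns
of~$V_s$ in $\bigO(m\,\M(m))=\bigO(m^\omega)$ operations. The adjugate of a
triangular matrix is computed in $\bigO(m^\omega)$ operations by cutting it in
halves and applying recursively the identity
\[
  \adj\begin{pmatrix}X&0\\Y&Z\end{pmatrix}=
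  \begin{pmatrix}\det(Z)\adj(X)&0\\-\adj(Z)\,Y\adj(X)&\det(X)\adj(Z)
  \end{pmatrix}.
\]
All the $\Theta_{s,a}$ and $\Theta'_{s,a}$ then follow from $\bigO(s)$ matrix
products, and similarly for~$t$. Finally, \eqref{eq:Q} and~\eqref{eq:Qinv} each
require $2st$ matrix products.
\end{proof}

To get rid of the factor $(st)^E$, we use two grids. Given positive integers
$\sigma,\tau$ and $g\in\{2,3\}$, let $s_g$ and $t_g$ be the least powers of~$g$
with $s_g\geqslant\sigma$ and $t_g\geqslant\tau$. We call $\B_{s_2,t_2}$ and
$\B_{s_3,t_3}$ the two rings \emph{associated with\/} $(\sigma,\tau)$. Note that
$s_gt_g<9\sigma\tau$.

\begin{lem}\label{lem:interp}
Let $P\in\A[x,y]_{\sigma m,\tau m}$. Given $[P^\sharp]_m$ over both rings
associated with $(\sigma,\tau)$, one can recover~$P$ using
$\bigO(\sigma\tau\,m^\omega)$ operations in~$\A$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:eval} yields $2^eP$ and $3^fP$, for known exponents
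$e,f=\bigO(\sigma\tau m^2)$. Let $w=-(1+3+\cdots+3^{f-1})$, so that
$1-2w=3^f$. Then
\[
  1=w^e\cdot2^e+\bigl(1+2w+\cdots+(2w)^{e-1}\bigr)\cdot3^f.
\]
The two cofactors are computed in $\bigO(e+f)$ operations in~$\A$, and $P$ is
the corresponding linear combination of $2^eP$ and $3^fP$.
\end{proof}

\subsection{Cancelling the factorials}

We now come to the key step. The passage from an operator to its matrix, one
diagonal at a time, is taken from~\cite{vdHoeven02,BoChLe08}. The point of the
next lemma is that, under its hypothesis, the way back involves no division.

\begin{lem}\label{lem:tail}
Let $m\leqslant n$ and $K,L\in\Wx_{n,n}$. Assume that
$K=\sum_{m\leqslant j<n}K_j(x)\Dx^j$ has no term of order less than~$m$. Then
$[K\star L]_m$ can be computed using $\bigO(n^\omega)$ operations in~$\A$.
\end{lem}

\begin{proof}
Write $P=K\star L=\sum_bP_b(x)\Dx^b$. The quotients $j!/m!$ are integers for
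$j\geqslant m$, so we may define an endomorphism of $\A[x]$ by
\[
  \widetilde K=\sum_{m\leqslant j<n}\frac{j!}{m!}\,K_j(x)\,D_x^{(j)}.
\]
For $t<m$, set $F_t=L\cdot x^t\in\A[x]_{2n}$ and
$G_t=\widetilde K(F_t)\in\A[x]_{3n}$. We claim that
\begin{equation}\label{eq:key}
  P_b=\frac{m!}{b!}\sum_{t\leqslant b}\binom bt(-x)^{b-t}\,G_t
  \qquad\text{for all }b<m.
\end{equation}
The coefficients of both sides are polynomials with integer coefficients in the
$K_{i,j}$ and~$L_{i,j}$. It is thus enough to prove~\eqref{eq:key} when these
are indeterminates and $\A$ is the polynomial ring they generate over~$\Z$.
Let $\xi$ be a new indeterminate. Apply $P$ to
$(x-\xi)^b=\sum_t\binom bt(-\xi)^{b-t}x^t$, and then set $\xi=x$. This gives
\[
  b!\,P_b=\sum_{t\leqslant b}\binom bt(-x)^{b-t}\,(P\cdot x^t).
\]
Since $\Dx^j$ acts as $j!\,D_x^{(j)}$, the operator $K$ acts as
$m!\,\widetilde K$, whence $P\cdot x^t=m!\,G_t$. As $\A$ is torsion-free, we may
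cancel~$b!$, and the claim follows.

We return to an arbitrary ring~$\A$ and evaluate~\eqref{eq:key}. The images
in~$\A$ of the binomial coefficients, of the factorials and of the quotients
$j!/m!$ and $m!/b!$ that we need are tabulated in $\bigO(n^2)$ additions and
multiplications. We then proceed as follows.
\begin{enumerate}
\item For $t<m$ and $|\delta|<n$, the coefficient of $x^{t+\delta}$ in $F_t$ is
\[
  \sum_{j<n}L_{\delta+j,j}\cdot j!\binom tj .
\]
The first factor depends only on $(\delta,j)$ and the second only on $(j,t)$,
so one matrix product gives all the~$F_t$.
\item For $t<2n$ and $|\delta|<n$, the coefficient of $x^{t+\delta}$ in
$\widetilde K(x^t)$ is
\[
  \sum_{m\leqslant j<n}K_{\delta+j,j}\cdot\frac{j!}{m!}\binom tj .
\]
So a second product gives the matrix of
$\widetilde K:\A[x]_{2n}\to\A[x]_{3n}$, and a third one gives all the~$G_t$.
\item Write $G_t=\sum_iG_{t,i}x^i$. For $b<m$ and $-m<\delta<3n$, the
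coefficient of $x^{b+\delta}$ in the right-hand side of~\eqref{eq:key} is
\[
  \sum_{t<m}G_{t,t+\delta}\cdot(-1)^{b-t}\,\frac{m!}{b!}\binom bt .
\]
A fourth product thus gives $P_0,\ldots,P_{m-1}$, and hence $[P]_m$.
\end{enumerate}
All the matrices involved have at most $4n$ rows and columns.
\end{proof}

\subsection{The recursion}

Fix an integer $\ell\geqslant7$, to be chosen below, and let
$K,L\in\Wx_{n,n}$. If $n<\ell$, we multiply by~\eqref{eq:star}. Otherwise, we
set $m=\lceil2n/\ell\rceil$. Then
\begin{equation}\label{eq:sizes}
  2n\leqslant\ell m\qquad\text{and}\qquad 2m\leqslant6n/\ell<n.
\end{equation}
Over each of the two rings~$\B$ associated with $(\ell,\ell)$, we perform the
following steps:
\begin{enumerate}
\item[(S1)] compute $K^\sharp$ and $L^\sharp$ in $\B[x,y]_{n,n}$, and write
$K^\sharp=K^-+K^+$, where $K^-$ collects the terms of order less than~$m$;
\item[(S2)] compute $R^+=[K^+\star L^\sharp]_m$ by Lemma~\ref{lem:tail};
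\item[(S3)] compute $R^-=\bigl[\,[K^-]_{2m}\star[L^\sharp]_{2m}\bigr]_m$ by
running the algorithm for size~$2m$ over~$\B$.
\end{enumerate}
Finally, we apply Lemma~\ref{lem:interp} to the two sums $R^-+R^+$.

\begin{thm}\label{th:square}
Over any commutative ring~$\A$, the product of two operators in $\Wx_{n,n}$ can
be computed using $\bigO(n^\omega)$ operations in~$\A$.
\end{thm}

\begin{proof}
The pair $(K^-,L^\sharp)$ is $m$-local, so $R^-=[K^-\star L^\sharp]_m$ by
Lemma~\ref{lem:local}. Therefore
\[
  R^-+R^+=[K^\sharp\star L^\sharp]_m=[(K\star L)^\sharp]_m.
\]
By~\eqref{eq:sizes}, the product $K\star L$ lies in $\A[x,y]_{\ell m,\ell m}$,
so Lemma~\ref{lem:interp} recovers it. Correctness follows by induction on~$n$.

Let $T(n)$ be the number of operations in~$\A$. Step~(S1) is
Lemma~\ref{lem:eval}(1) with $n$ in place of~$m$, because
$K^\sharp=[K^\sharp]_n$ and $L^\sharp=[L^\sharp]_n$. By~\eqref{eq:simulate} and
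Lemmas~\ref{lem:eval}--\ref{lem:tail}, steps (S1), (S2) and the final
interpolation cost at most $c_\ell n^\omega$, for some $c_\ell$ independent
of~$n$. Step~(S3) costs at most $c\,\M(9\ell^2)\,T(2m)$ for each of the two
rings. Thus
\[
  T(n)\leqslant2c\,\M(9\ell^2)\,T(2m)+c_\ell\,n^\omega\qquad(n\geqslant\ell).
\]
The constant $c$ does not depend on~$\ell$, and $\M(9\ell^2)=o(\ell^\omega)$
since $\omega>2$. We may therefore choose $\ell$ so that
$2c\,\M(9\ell^2)\,(6/\ell)^\omega\leqslant1/2$. Take $C\geqslant2c_\ell$ such
that $T(n)\leqslant Cn^\omega$ for all $n<\ell$. For $n\geqslant\ell$,
induction and~\eqref{eq:sizes} give
\[
  T(n)\leqslant2c\,\M(9\ell^2)\,C\,(6n/\ell)^\omega+c_\ell\,n^\omega
  \leqslant(C/2+c_\ell)\,n^\omega\leqslant Cn^\omega.\qedhere
\]
\end{proof}

\section{The new algorithm in the general case}\label{sec:general}

\subsection{Reduction to a single balanced product}

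Let $K,L\in\Wx_{d,r}$, and let $m\leqslant\min(d,r)$ be such that $(K,L)$ is
$m$-local. This time the grid is allowed to grow with the input. We set
$\sigma=\lceil2d/m\rceil$ and $\tau=\lceil2r/m\rceil$. Over each of the two
rings $\B_{s,t}$ associated with $(\sigma,\tau)$, we perform the following
steps:
\begin{enumerate}
\item[(T1)] compute $[K^\sharp]_{2m}$ and $[L^\sharp]_{2m}$;
\item[(T2)] compute their product in $\B_{s,t}[x,\Dx]$, and truncate it modulo
$(x^m,y^m)$.
\end{enumerate}
We then apply Lemma~\ref{lem:interp} to the two results. Degree and order play
the same role here, so that, unlike in~\cite{BeBoHo12}, there is no need to
exchange $x$ and~$\Dx$.

\subsection{Proof of Theorem~\ref{th:main}}

Theorem~\ref{th:main} is the case $m=\min(d,r,\kappa)$ of the first part of the
following statement.

\begin{thm}\label{th:general}
Let $1\leqslant m\leqslant\min(d,r)$ and $N=dr/m^2$. Let $K,L\in\Wx_{d,r}$, and
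assume that $K$ has order less than~$m$, or that $L$ has degree less than~$m$,
or that $m!=0$ in~$\A$.
\begin{enumerate}
\item The product $K\star L$ can be computed using $\bigO(m^\omega\,\M(N))$
operations in~$\A$.
\item If $\A$ is a field and we are given $q\in\A^\times$ of multiplicative
order greater than $324N$, such as $q=2$ in characteristic zero, then
$\bigO(m^{\omega-2}dr+m^2\,\M(N))$ field operations suffice.
\end{enumerate}
\end{thm}

\begin{proof}
The pair $(K^\sharp,L^\sharp)$ is $m$-local. By Lemma~\ref{lem:local},
step~(T2) therefore returns
$[K^\sharp\star L^\sharp]_m=[(K\star L)^\sharp]_m$. Since
$K\star L\in\A[x,y]_{\sigma m,\tau m}$, the algorithm is correct.

We have $\sigma\leqslant3d/m$ and $\tau\leqslant3r/m$, so $st<81N$ for both
rings. Step~(T1) is Lemma~\ref{lem:eval}(1) with $2m$ in place of~$m$. This
step and the final interpolation cost $\bigO(Nm^\omega)=\bigO(m^{\omega-2}dr)$
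operations. By Theorem~\ref{th:square}, step~(T2) takes $\bigO(m^\omega)$
operations in~$\B_{s,t}$. Together with~\eqref{eq:simulate}, this proves~(1).

For~(2), we carry out (T2) by evaluation and interpolation, as is done for
polynomial matrices in~\cite{BoSc05}. Lift the coefficients of both operators
to $\A[u,v]_{s,t}$, and substitute $u=z$, $v=z^{2s}$. We obtain two operators
with $\bigO(m^2)$ coefficients in $\A[z]_{2st}$. The coefficients of their
product lie in $\A[z]_{4st}$, and $4st<324N$. We evaluate both operators at
$z=q^i$ for $i<4st$, perform the resulting $4st$ products in $\Wx_{2m,2m}$, and
interpolate. By Theorems~\ref{th:known}(1) and~\ref{th:square}, this costs
$\bigO(m^2\,\M(N)+Nm^\omega)$ operations. The product of the lifts has degree
less than $2s$ in~$u$, so the substitution can be undone. Reducing modulo
$(u^s-1,v^t-1)$ takes $\bigO(Nm^2)$ more additions.
\end{proof}

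\begin{rem}
The same proofs apply to the relation $\Dx x=x\Dx+h$ for any $h\in\A$,
invertible or not, if $\kappa$ denotes the least $k\geqslant1$ with $k!\,h^k=0$.
Indeed, Lemmas~\ref{lem:eval} and~\ref{lem:interp} do not involve the product.
In~\eqref{eq:star}, in the definition of $m$-local pairs and in
Lemma~\ref{lem:tail}, one replaces each factorial $j!$ by $j!\,h^j$ and each
quotient $j!/i!$ by $h^{j-i}j!/i!$. One lets $\Dx$ act as $h\,\frac d{dx}$, and
treats $h$ as one more indeterminate in the proof of~\eqref{eq:key}.
\end{rem}

\section{Optimality over fields}\label{sec:lower}

In this section $\A=\K$ is a field, so that $\kappa$ is the characteristic
of~$\K$ when this is positive, and $\kappa=\infty$ otherwise. For an
operator~$P$, let $\Phi_n(P)$ be the matrix of the endomorphism
$F\mapsto P\cdot F\bmod x^n$ of $\K[x]_n$. It depends only on $[P]_n$. We first
encode one matrix product, in the spirit of~\cite[\S\S3--4]{BoChLe08}.

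\begin{lem}\label{lem:embed}
Let $m\leqslant\kappa$ and $n=\lceil m/2\rceil$. There are linear maps
$X\mapsto G_X$ and $Y\mapsto H_Y$ from $\K^{n\times n}$ to $\K[x,\Dx]_{m,m}$
such that $\Phi_n(G_X\star H_Y)=XY$.
\end{lem}

\begin{proof}
For $k\leqslant m$, the map $\Phi_k:\K[x,\Dx]_{k,k}\to\K^{k\times k}$ is
injective. Indeed, let $P=\sum_jP_j(x)\Dx^j$ be a nonzero element of
$\K[x,\Dx]_{k,k}$, and let $j$ be minimal with $P_j\neq0$. Then
$P\cdot x^j=j!\,P_j$, which is nonzero modulo~$x^k$ because $j<\kappa$. By
counting dimensions, $\Phi_k$ is bijective. We may thus define
$G_X\in\K[x,\Dx]_{m,m}$ and $H_Y\in\K[x,\Dx]_{n,n}$ by
\[
  \Phi_m(G_X)=\begin{pmatrix}X&0\\0&0\end{pmatrix},\qquad\Phi_n(H_Y)=Y.
\]
For $F\in\K[x]_n$, the polynomial $H_Y\cdot F$ lies in
$\K[x]_{2n-1}\subseteq\K[x]_m$, and its first $n$ coefficients form the vector
$YF$. Applying $G_X$ to it gives $XYF$ modulo~$x^m$.
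\end{proof}

\begin{thm}\label{th:lower}
Let $\K$ be any field and $m=\min(d,r,\kappa(\K))$. As a bilinear map, the
product of two operators in $\K[x,\Dx]_{d,r}$ has rank at least
$2^{-7}m^{\omega_\K-2}dr$. Any straight-line program that computes it uses at
least $2^{-8}m^{\omega_\K-2}dr$ operations.
\end{thm}

\begin{proof}
The rank of a bilinear map is at most twice its multiplicative
complexity~\cite[\S14.1]{BuClSh97}, so it suffices to prove the first
assertion. Extending the field does not increase the rank and does not
change~$\omega_\K$~\cite[Corollary~15.18]{BuClSh97}. We may therefore assume
that $\K$ is infinite. Let
\[
  s=\max\Bigl(1,\Bigl\lfloor\frac d{2m}\Bigr\rfloor\Bigr)\geqslant\frac d{4m},
  \qquad
  t=\max\Bigl(1,\Bigl\lfloor\frac r{2m}\Bigr\rfloor\Bigr)\geqslant\frac r{4m},
  \qquad n=\Bigl\lceil\frac m2\Bigr\rceil.
\]
Choose distinct points $\alpha_0=0,\alpha_1,\ldots,\alpha_{s-1}$ and distinct
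points $\beta_0=0,\beta_1,\ldots,\beta_{t-1}$ in~$\K$.

Consider $st$ pairs $(X_{a,b},Y_{a,b})$ of $n\times n$ matrices. By the Chinese
remainder theorem in each variable, there are unique
$K,L\in\K[x,y]_{2ms,2mt}$ such that, for all $a<s$ and $b<t$,
\[
  [K(x+\alpha_a,y+\beta_b)]_{2m}=G_{X_{a,b}},\qquad
  [L(x+\alpha_a,y+\beta_b)]_{2m}=H_{Y_{a,b}}.
\]
They depend linearly on the $X_{a,b}$ and the $Y_{a,b}$, respectively. Their
degrees in~$x$ are less than~$d$. This is clear if $d\geqslant2m$, as then
$2ms\leqslant d$. If $d<2m$, then $s=1$ and $\alpha_0=0$. The coefficients of
$x^i$ in $K$ and~$L$ then interpolate zero data for $i\geqslant m$, so the
degrees are less than $m\leqslant d$. For the same reason, the degrees in~$y$
are less than~$r$.

Thus $K$ and $L$ lie in $\K[x,\Dx]_{d,r}$, and the pair $(K,L)$ is $m$-local.
From~\eqref{eq:translate} and Lemma~\ref{lem:local} we obtain
\[
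  [(K\star L)(x+\alpha_a,y+\beta_b)]_m=[G_{X_{a,b}}\star H_{Y_{a,b}}]_m.
\]
By Lemma~\ref{lem:embed}, applying $\Phi_n$ to this equality gives
$X_{a,b}Y_{a,b}$. All $st$ matrix products are therefore linear functions of
$K\star L$. By Theorem~\ref{th:known}(2), and since $\omega_\K\leqslant3$, the
rank of the operator product is at least
\[
  st\,n^{\omega_\K}\geqslant\frac{dr}{16m^2}\Bigl(\frac m2\Bigr)^{\omega_\K}
  \geqslant2^{-7}m^{\omega_\K-2}dr.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AmBeZu26}
A.~Amanov, M.~van den Berg, and J.~Zuiddam.
\newblock Multiplying matrices via polynomials: exposition and barriers.
\newblock arXiv:2610.30054, 2026.

\bibitem{BeBoHo12}
A.~Benoit, A.~Bostan, and J.~van der Hoeven.
\newblock Quasi-optimal multiplication of linear differential operators.
\newblock In \emph{Proc. FOCS 2012}. arXiv:1208.3639.

\bibitem{BoCaSc14}
A.~Bostan, X.~Caruso, and \'E.~Schost.
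\newblock A fast algorithm for computing the characteristic polynomial of the
$p$-curvature.
\newblock In \emph{Proc. ISSAC 2014}. arXiv:1405.5341.

\bibitem{BoChLe08}
A.~Bostan, F.~Chyzak, and N.~Le Roux.
\newblock Products of ordinary differential operators by evaluation and
interpolation.
\newblock In \emph{Proc. ISSAC 2008}. arXiv:0804.2181.

\bibitem{BoSc05}
A.~Bostan and \'E.~Schost.
\newblock Polynomial evaluation and interpolation on special sets of points.
\newblock \emph{J. Complexity}, 21(4):420--446, 2005.

\bibitem{BuClSh97}
P.~B\"urgisser, M.~Clausen, and M.~A. Shokrollahi.
\newblock \emph{Algebraic Complexity Theory}.
\newblock Springer, 1997.

\bibitem{CaKa91}
D.~G. Cantor and E.~Kaltofen.
\newblock On fast multiplication of polynomials over arbitrary algebras.
\newblock \emph{Acta Inform.}, 28(7):693--701, 1991.

\bibitem{CaLe17}
X.~Caruso and J.~Le Borgne.
\newblock Fast multiplication for skew polynomials.
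\newblock In \emph{Proc. ISSAC 2017}. arXiv:1702.01665.

\bibitem{ChYe24}
Q.~Chen and K.~Ye.
\newblock A quasi-optimal lower bound for skew polynomial multiplication.
\newblock In \emph{Proc. ISSAC 2024}. arXiv:2402.04134.

\bibitem{vdHoeven02}
J.~van der Hoeven.
\newblock FFT-like multiplication of linear differential operators.
\newblock \emph{J. Symbolic Comput.}, 33(1):123--127, 2002.

\bibitem{vdHoeven16}
J.~van der Hoeven.
\newblock On the complexity of skew arithmetic.
\newblock \emph{Appl. Algebra Engrg. Comm. Comput.}, 27(2):105--122, 2016.

\bibitem{OpenAI26a}
OpenAI.
\newblock An upper bound of $9/4$ for the matrix multiplication exponent.
\newblock Preprint, October 2026.

\bibitem{OpenAI26b}
OpenAI.
\newblock The matrix multiplication exponent is nine fourths.
\newblock Preprint, November 2026.

\bibitem{Revoy73}
P.~Revoy.
\newblock Alg\`ebres de Weyl en caract\'eristique $p$.
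\newblock \emph{C. R. Acad. Sci. Paris S\'er. A}, 276:225--228, 1973.

\bibitem{Schonhage81}
A.~Sch\"onhage.
\newblock Partial and total matrix multiplication.
\newblock \emph{SIAM J. Comput.}, 10(3):434--455, 1981.

\bibitem{Strassen69}
V.~Strassen.
\newblock Gaussian elimination is not optimal.
\newblock \emph{Numer. Math.}, 13:354--356, 1969.

\end{thebibliography}

\end{document}
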